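\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\mardeg}{mardeg}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\conv}{conv}

\title{Degree Bounds for Iterated Toric Fiber Products\\ and Hierarchical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit bound on the Markov degree of a toric fiber product with
any number of factors. It depends only on the base and on the Graver degrees of
the factors, and it needs no normality assumption. The bound is doubly
exponential in the codimension, and we show that this is the true order of
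growth. For hierarchical models we obtain a bound in terms of tree-depth that is
uniform in the numbers of states at the leaves. In particular, we prove a
conjecture of Rauh and Sullivant on the graphs $K_{2,N}$. Tree-depth cannot be
replaced by tree-width: there are planar graphs of bounded tree-width whose
binary models have exponentially large Markov degree. This disproves two
conjectures of Develin and Sullivant.
\end{abstract}

\section{Introduction}

The \emph{fibers} of an integer matrix $B$ with $n$ columns are the sets
$\mathbf F(B,b)=\{u\in\N^n: Bu=b\}$. Elements of the integer kernel of $B$ are
called \emph{moves}. A set of moves is a \emph{Markov basis} if it allows one to
walk between any two points of a fiber without leaving the fiber. Equivalently,
the corresponding binomials generate the toric ideal of $B$ \cite{DS}. The
\emph{Markov degree} $\mardeg(B)$ is the least $M$ such that the binomials of
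degree at most $M$ suffice.

Many large matrices in algebraic statistics are toric fiber products
$B_1\times_A\dots\times_A B_r$ of small matrices over a common base $A$
\cite{Sul,EKS}. Rauh and Sullivant \cite{RS} construct Markov bases of such
products by lifting moves from the base. They deduce that, if the factors come
from a fixed finite list and certain associated semigroups are normal, then the
Markov degree is bounded independently of~$r$. They conjectured that normality
is unnecessary, and Draisma and Oosterhof \cite{DO} proved this. The proof in
\cite{DO} also covers some non-toric varieties, which we do not consider. It is
a well-quasi-ordering argument and gives no value for the bound.

We determine how large the bound is. Suppose that $A$ has $t$ columns and a
kernel of rank $c$, and that the Graver bases of the factors have degree at
most~$\delta$. Theorem~\ref{thm:main} states that
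\begin{equation}\label{eq:main}
  \mardeg(B_1\times_A\dots\times_A B_r)\le t\,\delta\,2^{5(3\delta)^c}.
\end{equation}
The factors need not come from a finite list, and they may have any number of
columns. The same bound holds for Gr\"obner bases in the sense of \cite{RS}. By
Theorem~\ref{thm:sharp}, the double logarithm of the worst case for $t=c+1$ is
$c\log\delta+O(c)$, in agreement with~\eqref{eq:main}.

\medskip

For hierarchical models, two kinds of finiteness theorem are known. In \cite{DO}
the number of vertices grows, while the numbers of states are fixed. In the
independent set theorem of Hillar and Sullivant \cite{HS} the complex is fixed,
while the numbers of states grow on an independent set.
Theorem~\ref{thm:depth} allows both at once, and it allows nested gluings. It
bounds the Markov degree explicitly in terms of the height of an elimination
tree and the numbers of states at its inner vertices.

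The simplest case in which both quantities grow is the graph $K_{2,N}$. Let
$C(a,b)$ be the supremum of its Markov degree when the two central vertices have
$a$ and $b$ states, and $N$ and all other numbers of states are arbitrary.
Section~6 of \cite{RS} shows that $C(2,k)$ is finite, leaves its growth rate
open, and conjectures that $C(a,b)$ is always finite. Theorem~\ref{thm:K2N}
proves the conjecture and shows that
\[
  C(2,k)=k^{(1/2+o(1))k},\qquad
  C(a,k)=2^{2^{\Theta(k)}}\quad\text{for fixed }a\ge3 .
\]

We also find the limit of such finiteness results. In a class of graphs closed
under subgraphs, the Markov degree is bounded for every fixed number of states
if and only if the cycles have bounded length (Corollary~\ref{cor:dichotomy}).
Develin and Sullivant \cite[Section~2]{DeS} conjectured that the Markov degree
of binary graph models is bounded on planar graphs, and also that it is a
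function of the tree-width. They noted that at most one of these statements can
hold. Theorem~\ref{thm:planar} shows that both fail, on a single family of
graphs.

\medskip

The upper bounds are proved in three steps:
\begin{enumerate}
\item In each factor, split the difference of two points into Graver elements.
\item Group these elements into small blocks whose images in the base agree.
\item Glue the blocks to moves of the product.
\end{enumerate}
The second step comes from stochastic integer programming. Hemmecke and Schultz
\cite{HeS} and Aschenbrenner and Hemmecke \cite{AH} proved finiteness theorems
for the Graver bases of two-stage and multistage programs. Klein \cite{Kl} made
them effective through a lemma on common subsums, which was improved in
\cite{CEPVW,KR}. Lemma~\ref{lem:subsums} is a version of that lemma, and we do
not claim its method as new. The use of least common multiples for lower bounds
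also goes back to \cite{Kl}; see \cite{JKL} as well. The third step is a form of
the gluing in \cite{EKS,RS}. Further sources are named where they are used.

Section~\ref{sec:prelim} collects the facts we need about moves and products.
Section~\ref{sec:subsums} treats common subsums, and Section~\ref{sec:tfp}
contains the bound~\eqref{eq:main} and the matching examples. Hierarchical
models are the subject of Section~\ref{sec:models}.

\section{Markov bases, Graver bases and toric fiber products}\label{sec:prelim}

All kernels are integer kernels, and logarithms are to base~$2$. We write
$|u|=\|u\|_1$ and $\deg m=\max\{|m^+|,|m^-|\}$, where $m^+$ and $m^-$ are the
positive and negative parts of~$m$. Note that $\|m\|_2\le\sqrt2\deg m$. We use
the classical estimates $2^{n-1}\le\lcm(1,\dots,n)\le4^n$; see \cite{Na,Ha}.

A sum of vectors is \emph{conformal} if no two summands have opposite signs in
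any coordinate. The \emph{Graver basis} of $B$ consists of the nonzero moves
that are not a conformal sum of two nonzero moves. Every move is a conformal sum
of Graver elements. The \emph{Graver degree} of $B$ is the largest degree of a
Graver element. For a nonzero $0/1$ matrix with at most $\tau$ columns it is at
most $\tau^{\tau+2}$, by \cite[Theorem~4.7]{St} and Hadamard's inequality.

A set $\Omega$ of columns of $B$ is \emph{facial} if some linear form is zero on
the columns in $\Omega$ and positive on the others. Let $B_\Omega$ be the
corresponding submatrix. All our lower bounds rest on the following standard
observation.

\begin{lemma}\label{lem:face}
If $\Omega$ is facial, then $\mardeg(B_\Omega)\le\mardeg(B)$, and the lattice
$\ker B_\Omega$ is generated by vectors of degree at most $\mardeg(B)$.
\end{lemma}

\begin{proof}
If one point of a fiber of $B$ is supported on $\Omega$, then all of its points
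are. This gives the inequality. If $m\in\ker B_\Omega$, then $m^+$ and $m^-$ lie
in one fiber, so $m$ is an integer combination of the elements of any Markov
basis of $B_\Omega$.
\end{proof}

Let $A$ be an integer matrix with $t$ columns. Its \emph{codimension} $c$ is the
rank of $\ker A$. A matrix $B_i$ with $n_i$ columns is \emph{$A$-graded} by a
surjection $\phi_i:[n_i]\to[t]$ if the linear map $e_j\mapsto e_{\phi_i(j)}$,
also denoted by $\phi_i$, sends $\ker B_i$ into $\ker A$. Given $A$-graded
matrices $B_1,\dots,B_r$, put
\[
  \Pi=\{(j_1,\dots,j_r):\phi_1(j_1)=\dots=\phi_r(j_r)\}.
\]
The \emph{toric fiber product} $B=B_1\times_A\dots\times_A B_r$ has one column
for each tuple in $\Pi$, obtained by stacking the columns that the tuple
indexes. Let $\psi_i:\Z^\Pi\to\Z^{n_i}$ be induced by the $i$th projection, and
let $\xi=\phi_i\circ\psi_i$, which does not depend on~$i$. Then $m\in\ker B$ if
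and only if $\psi_i(m)\in\ker B_i$ for all~$i$.

A \emph{swap} is a move that exchanges the $i$th entries of two tuples lying
over the same element of~$[t]$. Swaps have degree at most two, and they lie in
the kernel of every~$\psi_i$. The next two lemmas restate the lifting and gluing
constructions of \cite{Sul,EKS,RS} in the form that we need.

\begin{lemma}\label{lem:glue}
Let $u_i\in\N^{n_i}$ satisfy $\phi_1(u_1)=\dots=\phi_r(u_r)$. The set of
$w\in\N^\Pi$ with $\psi_i(w)=u_i$ for all $i$ is nonempty and is connected by
swaps.
\end{lemma}

\begin{proof}
Write $w$ as a tableau whose rows are tuples, and consider the rows over a fixed
element of~$[t]$. The conditions prescribe the multiset of entries in each
column of this subtableau, and these multisets have equal size. So a filling
exists, and any two fillings differ by transpositions within columns.
\end{proof}

\begin{lemma}\label{lem:step}
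Let $w\in\N^\Pi$, and let $m_i\in\ker B_i$ satisfy $\deg m_i\le K$,
$\phi_i(m_i)=g$ and $\psi_i(w)+m_i\ge0$ for all~$i$. Then swaps and one move of
degree at most $tK$ lead from $w$ to a point $w'\in\N^\Pi$ with
$\psi_i(w')=\psi_i(w)+m_i$ for all~$i$.
\end{lemma}

\begin{proof}
Let $z=\max_i\phi_i(m_i^-)$, where the maximum is taken coordinatewise. Then
$z+g=\max_i\phi_i(m_i^+)$, so $|z|$ and $|z+g|$ are at most~$tK$. Since
$m_i^-\le\psi_i(w)$ for all $i$, we have $z\le\xi(w)$. Hence there are integer
vectors $y_i$ with $m_i^-\le y_i\le\psi_i(w)$ and $\phi_i(y_i)=z$. By
Lemma~\ref{lem:glue}, the three families $(y_i)$, $(y_i+m_i)$ and
$(\psi_i(w)-y_i)$ glue to points $y,y',x\in\N^\Pi$, and swaps lead from $w$ to
$x+y$. The move $y'-y$ has degree at most $tK$ and leads to $w'=x+y'$.
\end{proof}

Applying Lemma~\ref{lem:step} to a point $w$ with large entries shows that
\begin{equation}\label{eq:intersection}
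  \xi(\ker B)=\phi_1(\ker B_1)\cap\dots\cap\phi_r(\ker B_r).
\end{equation}

\section{Common subsums}\label{sec:subsums}

The following variant of the lemmas in \cite{Kl,CEPVW} is stated in terms of
dimension and Euclidean diameter. This form gives the correct second exponent
in~\eqref{eq:main}, so we include a proof.

\begin{lemma}\label{lem:subsums}
Let $\Delta\ge2$, and let $S_1,\dots,S_r$ be finite multisets of integer vectors
with the same size and the same sum. Suppose that their union has affine
dimension at most $c$ and Euclidean diameter at most~$\Delta$. Then there are
partitions $S_i=S_{i1}\cup\dots\cup S_{i\ell}$ such that, for each $j$, the
blocks $S_{1j},\dots,S_{rj}$ have the same sum and the same size, and this size
is at most $2^{5\Delta^c}$.
\end{lemma}

\begin{proof}
Let $\V$ be the set of vectors that occur. We may assume that $\V$ has affine
dimension exactly $c\ge1$. After a coordinate projection that is injective on
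its affine hull, we may assume that $\V\subset\Z^c$. Put $D=\Delta^c$. Then
$|\V|\le(\Delta+1)^c\le D^2$ and $c+1\le D$. Let $N$ be the common size. By
induction on $N$, it suffices to split off one family of nonempty blocks when
$N>2^{5D}$.

Let $p$ be the common mean, and let $\lambda_i\in\N^\V$ record the
multiplicities in~$S_i$. The point $\lambda_i/N$ lies in the polytope of
probability vectors on $\V$ with mean~$p$. By Carath\'eodory's theorem it is a
convex combination of at most $|\V|$ vertices of this polytope. The vertex
$\mu_i$ of largest weight satisfies $N\mu_i\le D^2\lambda_i$. Its support
$\sigma_i$ is affinely independent, and we extend it to an affine basis
$\bar\sigma_i\subseteq\V$.

The polytope $Q=\bigcap_i\conv\sigma_i$ contains~$p$. Again by Carath\'eodory's
theorem, $p=\theta q+(1-\theta)p'$ for a vertex $q$ of $Q$, a point $p'\in Q$
and some $\theta\ge1/(c+1)$. Let $\nu_i$ be the probability vector on $\sigma_i$
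with mean~$q$. Barycentric coordinates are unique, so $\theta\nu_i\le\mu_i$.
Therefore
\begin{equation}\label{eq:dominate}
  N\nu_i\le D^3\lambda_i\qquad\text{for all }i.
\end{equation}

Next we clear denominators. The vertex $q$ is the intersection of $c$ facet
hyperplanes of the simplices $\conv\bar\sigma_i$. Each such hyperplane has an
integer equation whose normal vector is the cross product of $c-1$ edge vectors,
and so has length at most $\Delta^{c-1}$. By Cramer's rule and Hadamard's
inequality, $eq\in\Z^c$ for some integer $e$ with $1\le e\le D^{c-1}$. The edge
vectors at a vertex of $\bar\sigma_i$ have a nonzero determinant of absolute
value at most~$D$. This determinant divides
$\Lambda=\lcm(1,\dots,\lfloor D\rfloor)$. Thus, with $N'=e\Lambda$, all the
vectors $N'\nu_i$ are integral.

Put $x=\log D$. Since $c\le x$ and $x(x+2)\le3\cdot2^x$, we have
\[
  D^3N'\le D^{c+2}\,4^D\le2^{5D}<N.
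\]
By \eqref{eq:dominate}, $N'\nu_i\le\lambda_i$. So the vectors $N'\nu_i$ describe
submultisets of the $S_i$, each of size $N'\le2^{5D}$ and with sum~$N'q$.
\end{proof}

\section{Degree bounds for iterated toric fiber products}\label{sec:tfp}

\subsection{The upper bound}

\begin{theorem}\label{thm:main}
Let $A$ have $t$ columns and codimension~$c$. Let $B_1,\dots,B_r$ be $A$-graded
matrices of Graver degree at most $\delta$, where $\delta\ge1$, and put
$K=\delta\,2^{5(3\delta)^c}$. Then
\[
  \mardeg(B_1\times_A\dots\times_A B_r)\le tK.
\]
\end{theorem}

\begin{proof}
Let $w$ and $w'$ lie in one fiber of the product. Write each $\psi_i(w'-w)$ as a
conformal sum of Graver elements of $B_i$, and append zeros so that all $r$ sums
have the same number of terms. Let $S_i$ be the multiset of images of the terms
under~$\phi_i$. Every $S_i$ has sum $\xi(w'-w)$. Its elements lie in $\ker A$
and have Euclidean norm at most $\sqrt2\,\delta$. So Lemma~\ref{lem:subsums}
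applies with $\Delta=3\delta$. Adding up the terms in each block, we obtain
conformal sums
\begin{equation}\label{eq:steps}
  \psi_i(w'-w)=m_{i1}+\dots+m_{i\ell},\qquad
  m_{ij}\in\ker B_i,\quad\deg m_{ij}\le K,
\end{equation}
in which $g_j=\phi_i(m_{ij})$ does not depend on~$i$.

If we add any subset of the terms in \eqref{eq:steps} to $\psi_i(w)$, then each
coordinate of the result lies between those of $\psi_i(w)$ and $\psi_i(w')$. In
particular, the result is nonnegative. We can therefore apply
Lemma~\ref{lem:step} for $j=1,\dots,\ell$ in turn, or in any other order. We
arrive at a point that has the same image as $w'$ under every~$\psi_i$. By
Lemma~\ref{lem:glue}, swaps lead from there to~$w'$.
\end{proof}

In \cite{RS}, normality serves to find a finite set of vectors that connects all
intersections of projected fibers. The first part of the next result shows that
such a set always exists. The second part applies to every preorder on the
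product that is compatible in the sense of \cite[Section~4]{RS}.

\begin{corollary}\label{cor:groebner}
In the situation of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item The vectors of degree at most $K$ in $\ker A$ connect every set
$\bigcap_i\phi_i(\mathbf F(B_i,b_i))$.
\item Let $\succeq$ be a total, translation-invariant preorder on $\Z^\Pi$ in
which every swap is tied with~$0$. Then the moves of degree at most $tK$ form a
$\succeq$-Gr\"obner basis. That is, they provide a non-increasing path from each
non-minimal point of a fiber to a smaller point, and between any two minimal
points.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:glue}, any two points of the intersection have the form
$\xi(w)$ and $\xi(w')$ with $w,w'$ in one fiber. The vectors $g_j$ above join
them within the intersection. This proves the first part.

By Lemma~\ref{lem:glue}, the swaps generate $\bigcap_i\ker\psi_i$. So the move
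$\tilde m_j$ used in step $j$ above is determined modulo swaps, whatever the
order of the steps, and $\sum_j\tilde m_j=w'-w$ modulo swaps. If $w'\prec w$,
then some $\tilde m_j\prec0$, and we take this step first. If $w$ is minimal,
then $\tilde m_j\succeq0$ for all~$j$. If $w'$ is minimal as well, it follows
that every $\tilde m_j$ is tied with~$0$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:index}
Let $A$ have codimension $c\ge1$. Let $B_1,\dots,B_r$ be $A$-graded, and suppose
that $\phi_p(\ker B_p)$ has index $p$ in $\ker A$ for $p=1,\dots,r$. Then
\[
  \log\mardeg(B_1\times_A\dots\times_A B_r)\ge\frac{r-1}{c}-\frac12 .
\]
\end{lemma}

\begin{proof}
Let $B$ be the product and $M$ its Markov degree. By \eqref{eq:intersection},
the lattice $L=\xi(\ker B)$ has finite index in $\ker A$, and this index is a
multiple of $\lcm(1,\dots,r)\ge2^{r-1}$. By Lemma~\ref{lem:face}, $L$ is
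generated by vectors of Euclidean norm at most $\sqrt2M$. Choose $c$ independent
generators, and project them to $c$ coordinates that determine the elements of
$\ker A$. The resulting determinant is, in absolute value, at least the index of
$L$ and at most $(\sqrt2M)^c$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $c\ge1$ and $\delta\ge3$, and let $A=(1,\dots,1)$ have $c+1$ columns. There
are $A$-graded matrices of Graver degree at most $\delta$ whose toric fiber
product $B$ satisfies
\[
  \log\mardeg(B)\ge\frac{(\delta/2)^c-2}{c}-\frac12 .
\]
\end{theorem}

\begin{proof}
Let $\beta=\lceil\delta/2\rceil$. For $1\le p<\beta^c$, write
$p=\sum_{j=1}^c a_j\beta^{j-1}$ with $0\le a_j<\beta$. Consider the $c\times c$
matrix with rows $\beta e_j-e_{j+1}$, for $j<c$, and last row
$(a_1,\dots,a_c)$. Its determinant is~$\pm p$. Append a row that makes all
column sums zero. The columns $v_1,\dots,v_c$ of the new matrix generate a
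sublattice of index $p$ in $\ker A$, and $\deg v_j\le2\beta-1\le\delta$.

We realize this sublattice as follows. For each $j\in[c]$ and $a\in[c+1]$,
introduce $|v_j(a)|$ new coordinates, and let $\phi_p$ send them to~$a$. Let
$\tilde v_j$ have the entry $\operatorname{sign}v_j(a)$ in these coordinates,
for each $a$, and zeros elsewhere. The $\tilde v_j$ have entries $0,\pm1$ and
disjoint supports. Hence they generate the kernel of an integer matrix $B_p$,
whose Graver basis is $\{\pm\tilde v_j\}$. Moreover, $\phi_p(\tilde v_j)=v_j$ and
$\deg\tilde v_j=\deg v_j$. The map $\phi_p$ is onto $[c+1]$ because the $v_j$
have rank~$c$. Now apply Lemma~\ref{lem:index} with $r=\beta^c-1$.
\end{proof}

Thus, for this base, the largest Markov degree $M$ of a product of factors of
Graver degree at most $\delta$ satisfies $\log\log M=c\log\delta+O(c)$.

\section{Application to hierarchical models}\label{sec:models}

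Let $\Gamma$ be a simplicial complex with vertex set $V$, and let the vertex $v$
have $d_v\ge1$ states. For $W\subseteq V$, the elements of
$D_W=\prod_{v\in W}[d_v]$ are called \emph{configurations}, and the elements of
$\N^{D_W}$ are \emph{tables} on~$W$. The margin of a table $u$ on
$F\subseteq W$ is written $u|_F$. The matrix $B_{\Gamma,d}$ sends a table on $V$
to its margins on the faces of~$\Gamma$. A graph is regarded as a complex of
dimension at most one.

Suppose that a nonnegative function on $D_V$ is a sum of terms, each of which
depends only on the states in one face. Then its zero set is facial. In
particular, prohibiting some configurations on some faces defines a facial set,
and $\mardeg(B_{\Gamma,d})$ is nondecreasing in~$d$.

\subsection{Complexes of bounded tree-depth}

An \emph{elimination tree} of $\Gamma$ is a rooted tree on $V$ such that every
face lies on a path from the root to a leaf. Its \emph{height} is the largest
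number of vertices on such a path. The \emph{tree-depth} is the least height of
a rooted forest with the same property. A forest becomes a tree when we add a
root with a single state, and this does not change the fibers.

\begin{theorem}\label{thm:depth}
Let $T$ be an elimination tree of $\Gamma$ of height~$h$. Let $\tau\ge2$, and
suppose that the proper ancestors of each vertex have at most $\tau$ joint
configurations. Then $\mardeg(B_{\Gamma,d})\le K_h$, where
\[
  K_1=\tau^{\tau+2},\qquad K_{j+1}=K_j\,2^{5(2K_j)^{2\tau}} .
\]
\end{theorem}

There is no condition on the number of children of a vertex, or on the number of
states of a leaf. To recover the degree bound in the independent set theorem
\cite{HS}, arrange the vertices outside the independent set in a path, and
attach the others to its end as leaves. To recover \cite[Theorem~1]{DO}, arrange
the common subgraph in a path, and attach one further path for each glued copy.

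\begin{proof}
For $v\in V$, let $P_v$ consist of $v$ and its ancestors, let $T_v$ be the
subtree rooted at $v$, and put $W_v=P_v\cup T_v$. Every face that meets $T_v$ is
contained in~$W_v$. A \emph{$v$-pair} is a pair $(u,u')$ of tables on $W_v$ that
have equal margins on all faces meeting~$T_v$. Its \emph{size} is $|u|=|u'|$.
Two $v$-pairs are \emph{equivalent} if their corresponding tables have the same
margins on $P_x$ for all $x\in T_v$. We claim:
\begin{quote}
If $T_v$ has height at most $j$, then every $v$-pair is equivalent to a sum of
$v$-pairs of size at most~$K_j$.
\end{quote}

Call a pair of tables on $P_v$ \emph{local} if the two tables have equal margins
on all faces $F$ with $v\in F\subseteq P_v$. This condition concerns each state
of $v$ separately. For a fixed state, it says that the difference of the two
slices lies in the kernel of a $0/1$ matrix with at most $\tau$ columns. Split
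these differences into Graver elements. This writes every local pair as a sum of
local pairs of the form $(m^+,m^-)$ or $(e,e)$, where $m$ is a Graver element
within one slice and $e$ is a unit vector. These pairs have size at most~$K_1$.
The claim follows when $v$ is a leaf.

Now let $v$ have children $v_1,\dots,v_r$, whose subtrees have height at most
$j$, and let $(u,u')$ be a $v$-pair. Its margins on $P_v$ form a local pair,
which we decompose as above. Its margins on $W_{v_i}$ form a $v_i$-pair, which
we decompose, up to equivalence, by induction. Append zero pairs so that the
$r+1$ decompositions have equal length, and replace every term by its pair of
margins on~$P_v$. We obtain $r+1$ multisets with the common sum
$(u|_{P_v},u'|_{P_v})$. They lie in a space of dimension at most $2\tau$, since
$P_v$ is the set of proper ancestors of~$v_1$. Their elements are nonnegative
and have Euclidean norm at most $\sqrt2K_j$, so the diameter is at most~$2K_j$.

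Apply Lemma~\ref{lem:subsums}. Each family of blocks adds up to one local pair
and one $v_i$-pair for each~$i$. All of these have the same margins on $P_v$,
and their size is at most~$K_{j+1}$. Any two of the sets $W_{v_i}$ meet exactly
in $P_v$, so Lemma~\ref{lem:glue} glues the pairs to a pair of tables on~$W_v$.
This is a $v$-pair, because a face that meets $T_v$ either meets some $T_{v_i}$,
or contains $v$ and lies in~$P_v$. The sum of these $v$-pairs is equivalent to
$(u,u')$, which proves the claim.

Finally, let $u$ and $u'$ lie in one fiber of $B_{\Gamma,d}$. Apply the claim at
the root, and call the resulting pairs $(u_a,u_a')$. The sets $P_x$ generate a
decomposable complex that contains~$\Gamma$, and the fibers of a decomposable
model are connected by moves of degree two \cite{Do}. Such moves lead from $u$
to $\sum_a u_a$, and from $\sum_a u_a'$ to~$u'$. In between, we replace $u_a$ by
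$u_a'$ for one index $a$ at a time.
\end{proof}

\subsection{The complete bipartite graph $K_{2,N}$}

Let the central vertices $1$ and $2$ have $a$ and $b$ states, and let $A$ compute
the row and column sums of an $a\times b$ table. The model of $K_{2,N}$ is the
toric fiber product over $A$ of $N$ paths on three vertices
\cite[Proposition~5.1]{EKS}. The kernel of each factor is a direct sum of copies
of $\ker A$, one for each state of the outer vertex. Recall the function
$C(a,b)$ from the introduction.

\begin{theorem}\label{thm:K2N}
\leavevmode
\begin{enumerate}
\item $C(a,b)\le ab\,\delta\,2^{5(3\delta)^{(a-1)(b-1)}}$, where
$\delta=\min\{a,b\}$.
\item $C(2,k)=k^{(1/2+o(1))k}$.
\item For each fixed $a\ge3$, $\log\log C(a,k)=\Theta(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
The Graver elements of $A$ are the signed cycles of $K_{a,b}$, and they have
degree at most~$\delta$. The factors have the same Graver degree as~$A$. Apply
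Theorem~\ref{thm:main} with $t=ab$ and $c=(a-1)(b-1)$.
\end{proof}

\begin{proof}[Proof of part 2]
For $h\in\mathbb R^k$ and $S\subseteq[k]$, write $h(S)=\sum_{s\in S}h_s$. We
first show that $C(2,k)\le4k^{k/2+4}$. Let $w$ and $w'$ lie in one fiber. Each
$\psi_i(w'-w)$ is a conformal sum of moves of degree two that project to tables
$(e_1-e_2)\otimes(e_s-e_{s'})$. As in \cite[Section~5.1]{RS}, regard these moves
as the arcs $s\to s'$ of a directed multigraph $G_i$ on~$[k]$. All the $G_i$
have the same vector $g$ of outdegrees minus indegrees. We use induction on the
total number of arcs. If there are none, then Lemma~\ref{lem:glue} applies.

If $g=0$, then some $G_i$ contains a directed cycle with at most $k$ arcs. Apply
Lemma~\ref{lem:step} to the sum of these arcs, with zero in the other factors.

If $g\ne0$, consider the pointed cone of all $x\in\mathbb R^k$ such that
$x(S)\ge0$ whenever $g(S)\ge0$, and $x(S)\le0$ whenever $g(S)\le0$. Its extreme
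rays have integer generators whose entries are minors of $0/1$ matrices, and so
are at most $k^{k/2}$ in absolute value. Write $g=\sum_j\theta_jh_j$ as a
nonnegative combination of at most $k$ such generators. Put $h=h_j$ if some
$\theta_j\ge1$, and put $h=g$ otherwise. Then $h\neq0$, both $h$ and $g-h$ lie
in the cone, and $\|h\|_\infty\le k^{k/2+1}$.

We have $h([k])=0$, and $h(S)\le\max\{0,g(S)\}$ is at most the number of arcs of
$G_i$ that leave~$S$. By the max-flow min-cut theorem, $G_i$ has a set of arcs
whose vector of outdegrees minus indegrees is~$h$. A minimal such set is
acyclic, so it is a union of $|h^+|\le k^{k/2+2}$ paths. Its arcs therefore add
up to a move $m_i$ of degree at most $2k^{k/2+3}$. Apply Lemma~\ref{lem:step}
with $t=2k$. In both cases the number of arcs drops, and the upper bound
follows.

For the lower bound, let $n=k-2$. Alon and Vu \cite{AV} proved that there is an
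invertible $n\times n$ matrix $M$ with entries $0,1$ whose inverse has an entry
of absolute value $\chi=n^{(1/2+o(1))n}$. Say this entry is in column~$j$. Let
$S_1,\dots,S_n\subseteq[k]$ be the supports of the rows of the $n\times k$
matrix $(M\mid e_j\mid 0)$. Take $n$ binary outer vertices, and restrict to the
facial set on which the $i$th of them indicates whether the state of vertex $2$
lies in~$S_i$. The kernel of the restricted matrix consists of the tables
$(e_1-e_2)\otimes h$ with $h([k])=0$ and $h(S_i)=0$ for all~$i$. Every nonzero
solution has $h_{n+1}\ne0$, and has an entry of absolute value
$\chi|h_{n+1}|$. By Lemma~\ref{lem:face}, $C(2,k)\ge\chi$.
\end{proof}

\begin{proof}[Proof of part 3]
The upper bound follows from part~1. For the lower bound we may take $a=3$. Put
$\rho_1=e_2-e_1$, $\rho_2=e_3-e_2$ and $\rho_3=\rho_1+\rho_2$. Call the
$3\times k$ tables $\rho_\kappa\otimes(e_i-e_{i'})$, for $i\ne i'$,
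\emph{basic moves}. Let $m=\lfloor(k-1)/6\rfloor$. We claim that, for each
$p\le2^m$, some set of basic moves generates a sublattice $L_p$ of index $p$ in
$\ker A$. (Related constructions of logarithmic size are known for Latin trades
\cite{Sz}.) For $p=1$, take all basic moves.

For $p\ge2$, the binary expansion of $p$ gives a chain
$1=s_0<\dots<s_\ell=p$ with $\ell\le2m$, in which $s_j=s_{j-1}+s_j'$ and
$s_j'\in\{1,s_{j-1}\}$. We label each column $i$ with a triple
$(y_{i1},y_{i2},y_{i3})\in(\Z/p)^3$. Use the $3\ell\le k-1$ triples
\[
  (s_{j-1},0,s_{j-1}),\qquad(0,s_{j-1},s_{j-1}),\qquad(s_{j-1},s_j',s_j)
  \qquad(1\le j\le\ell),
\]
and give the label $(0,0,0)$ to the first column and to any remaining ones. Let
$L_p$ be generated by the basic moves with $y_{i\kappa}=y_{i'\kappa}$.

Since $y_{i1}+y_{i2}=y_{i3}$, the rule
$\rho_\kappa\otimes(e_i-e_{i'})\mapsto y_{i\kappa}-y_{i'\kappa}$ defines a
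surjection $\ker A/L_p\to\Z/p$. On the other hand, the class of
$\rho_\kappa\otimes(e_i-e_1)$ in $\ker A/L_p$ depends only on $\kappa$ and
$y_{i\kappa}$. Call it $\gamma_\kappa(y_{i\kappa})$. These classes generate the
quotient, and they satisfy $\gamma_\kappa(0)=0$ and
$\gamma_1(y_{i1})+\gamma_2(y_{i2})=\gamma_3(y_{i3})$. The first two kinds of
triples give $\gamma_1(s_j)=\gamma_2(s_j)=\gamma_3(s_j)$ for $j<\ell$. The third
kind then gives $\gamma_3(s_j)=s_j\gamma_3(1)$ for $j\le\ell$. As $s_\ell=0$ in
$\Z/p$, the quotient is cyclic of order dividing~$p$. This proves the claim.

For each $p\le2^m$, take an outer vertex whose states are the $2\times2$
rectangles that support the generators of~$L_p$. Restrict to the configurations
in which the cell given by the central vertices lies in each chosen rectangle.
This is a condition on rows and on columns separately, so the set is facial. The
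restricted matrix is a toric fiber product of matrices $B_p$ with
$\phi_p(\ker B_p)=L_p$. Lemmas~\ref{lem:face} and~\ref{lem:index} give
$\log C(3,k)\ge(2^m-1)/(2k-2)-1/2$.
\end{proof}

\subsection{Long cycles}

The binary model of every cycle has Markov degree four \cite{DeS}. With more
states the situation changes. The first half of the next proof encodes a linear
system in a slim three-way table, following an idea of De Loera and Onn
\cite{DLO}. The second half embeds this table in a cycle with boundedly many
states.

\begin{theorem}\label{thm:cycle}
For $n\ge5$, the model of the $n$-cycle with $12$ states at each vertex has
Markov degree at least~$2^{n/4}$.
\end{theorem}

\begin{proof}
Let $m=\lfloor(n-5)/4\rfloor$. Take $4m+2$ unknowns, in the order
\[
  p_0,\,p_0',\,q_0,\,q_0',\ \dots,\ p_{m-1},\,p_{m-1}',\,q_{m-1},\,q_{m-1}',\
  p_m,\,p_m',
\]
and identify them with $1,\dots,4m+2$. We define equations with colors in
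$\Z/3$. Write $\bar s\in\{0,1\}$ for the parity of~$s$. For $0\le s<m$, take
\begin{align*}
  &p_s+q_s=0,\qquad p_s'+q_s'=0 &&\text{with color }2,\\
  &q_s+q_s'=0 &&\text{with color }\bar s,\\
  &p_s+q_s'+p_{s+1}=0,\qquad p_s'+q_s+p_{s+1}'=0
    &&\text{with color }\overline{s+1}.
\end{align*}
Add the equation $p_0+p_0'=0$ with color $0$, and two copies of $p_m+p_m'=0$
with colors $2$ and $\overline{m+1}$. Every unknown now occurs in exactly one
equation of each color. The integer solutions are given by
$p_s=q_s'=-p_s'=-q_s=(-2)^sx$ with $x\in\Z$.

Let $\Omega$ be the set of triples $(\kappa,v,E)$ in which $E$ is an equation,
$v$ is an unknown of $E$, and $\kappa\in\Z/3$ is either the color of $E$ or that
color plus one. We determine the vectors $z\in\Z^\Omega$ whose three two-way
margins vanish. Let $E$ be the equation of color $\kappa$ that contains~$v$. The
$(v,E)$-margin gives
\[
  z(\kappa,v,E)=-z(\kappa+1,v,E)=:f_\kappa(v).
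\]
The $(\kappa,v)$-margins give $f_\kappa(v)=f_{\kappa-1}(v)$, so $f=f_\kappa$
does not depend on~$\kappa$. The $(\kappa,E)$-margins say that $f$ solves the
system. Hence every nonzero such $z$ has degree
$3\sum_v|f(v)|\ge6\cdot2^m\ge2^{n/4}$, and nonzero such $z$ exist.

Number the vertices of the cycle $0,\dots,n-1$, and let $\ell(E)$ be the last
unknown of~$E$. To each $(\kappa,v,E)\in\Omega$ assign the configuration $x$
with
\[
  x_j=\begin{cases}
    \kappa^- & \text{if } j<v,\\
    * & \text{if } j=v,\\
    E & \text{if } v<j\le\ell(E)+1,\\
    \kappa^+ & \text{if } j>\ell(E)+1.
  \end{cases}
\]
Here $\kappa^-$, $\kappa^+$ and $*$ are seven new symbols. We have
$x_0=\kappa^-$, and $x_{n-1}=\kappa^+$ because $n\ge4m+5$. An equation can occur
as a state of vertex $j$ only if $j-1$ lies between its first and last unknowns,
inclusive. For $j-1=p_s,p_s',q_s,q_s'$ there are at most $4,5,5,4$ such
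equations, respectively. So $12$ states per vertex suffice.

On each edge, prohibit all pairs of states that do not occur there in one of
these configurations. This defines a facial set. Read one of its members from
vertex $0$ onward. It starts with some $\kappa^-$, and keeps this state until it
reaches $*$ at some vertex~$v$. It then passes to an equation $E$ containing
$v$, and keeps that state up to vertex $\ell(E)+1$. Then it passes to some
$\lambda^+$ with $(\lambda,v,E)\in\Omega$, and keeps it to the end. The closing
edge forces $\lambda=\kappa$. Thus the facial set is identified with~$\Omega$.

The entries $(\kappa^-,*)$, $(*,E)$ and $(E,\kappa^+)$ of the edge margins are
exactly the $(\kappa,v)$-, $(v,E)$- and $(\kappa,E)$-margins. All other entries
are sums of these. So the restricted matrix has the kernel computed above, and
Lemma~\ref{lem:face} applies.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
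For a class $\mathcal C$ of graphs that is closed under subgraphs, the following
are equivalent.
\begin{enumerate}
\item For each $k$, the models of graphs in $\mathcal C$ with at most $k$ states
per vertex have bounded Markov degree.
\item The same holds for $k=12$.
\item The cycles in $\mathcal C$ have bounded length.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:cycle}. Assume
(3). The tree-depth of a $2$-connected graph is at most the length of its
longest cycle \cite{BJ}. So Theorem~\ref{thm:depth} bounds the Markov degrees of
all blocks of graphs in~$\mathcal C$. Disjoint unions and gluings at one vertex
are toric fiber products of codimension zero. The Markov degree of such a
product is at most the maximum of $2$ and the Markov degrees of the factors
\cite{Sul}. This gives~(1).
\end{proof}

\subsection{Binary models on planar graphs}

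We now transfer Theorem~\ref{thm:cycle} to binary models. The proof uses two
familiar devices: the encoding of circuits in the minima of quadratic functions
(see, for example, \cite{DC}), and the planar crossover built from three parity
gates \cite{Mc}. The point to check is that the new edges impose no additional
margins.

\begin{theorem}\label{thm:planar}
There are a constant $w$ and planar graphs $G_n$, for $n\ge5$, such that $G_n$
has at most $wn$ vertices, has path-width (and hence tree-width) at most $w$,
and has a binary model of Markov degree at least~$2^{n/4}$.
\end{theorem}

\begin{proof}
A \emph{gadget} is a graph with a nonnegative function $Q$ on its
$\{0,1\}$-configurations that is a sum of functions on edges. We use the
following plane gadgets.
\begin{itemize}
\item An edge with $Q=(x-y)^2$ forces $y=x$. An edge with $Q=(x+y-1)^2$ forces
$y=1-x$.
\item A triangle with $Q=xy-2xz-2yz+3z$ forces $z=xy$.
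\item For a crossing, take a wheel with rim $a,b,a',b'$ and center~$z$. Insert
vertices $y_1,y_2,y_3$ into the triangles $abz$, $ba'z$, $a'b'z$, each joined to
the three corners of its triangle. Put
\[
  Q=(a+b+z-2y_1)^2+(b+a'+z-2y_2)^2+(a'+b'+z-2y_3)^2 .
\]
Each choice of $a$ and $b$ extends to exactly one zero of $Q$, and this zero has
$a'=a$ and $b'=b$.
\end{itemize}

Fix a circuit of \textsc{and} and \textsc{not} gates with eight inputs that
computes the indicator function of each of the $256$ input words. Draw it in a
rectangle, with four inputs on the left side and four on the right side. Use one
vertex for each input and each computed value. For each gate, use a small
triangle or edge gadget on new vertices, and join these vertices by wires to the
values that they stand for. Arrange that the wires cross only in transversal
double points, away from the gates. Replace each crossing by the crossing
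gadget, and each remaining piece of wire by an edge that forces equality. Adding
all the functions $Q$, we get a plane gadget~$H$. Every configuration of the
inputs extends to exactly one zero of its function.

Let $G_n$ be a ring of $n$ copies of $H$, in which the right inputs of each copy
are identified with the left inputs of the next. This graph is planar. A path
decomposition is obtained by listing the copies in order, and adding the left
inputs of the first copy to every bag. So the bounds on the size and the
path-width hold.

The common zeros of the $n$ functions form a facial set. They correspond
bijectively to the sequences $(x_0,\dots,x_{n-1})$, where $x_j\in\{0,1\}^4$ is
the word on the left inputs of copy~$j$. These are the configurations of the
$n$-cycle with $16$ states. On the facial set, the state of every vertex of copy
$j$ is a function of $(x_j,x_{j+1})$. Hence the edge margins of $G_n$ are linear
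functions of the edge margins of the cycle. Conversely, the margins of the
vertices that carry the indicator functions determine the edge margins of the
cycle. The two matrices therefore have the same kernel, and so the same Markov
degree. The result follows from Lemma~\ref{lem:face} and
Theorem~\ref{thm:cycle}.
\end{proof}

We close with the cases that remain open. Binary models of tree-width at most
two have Markov degree at most four \cite{KNP}, and we have made no attempt to
minimize the constants $12$ and~$w$.

\begin{problem}
Is the Markov degree bounded on cycles with three states per vertex? Is it
bounded on binary graph models of tree-width three?
\end{problem}

The bound in Theorem~\ref{thm:depth} is a tower whose height grows with~$h$, and
we do not claim that it is sharp. Klein and Reuter \cite{KR} replaced the
analogous tower for multistage integer programs by a triple exponential.

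\begin{problem}
Determine the order of growth of the best bound in Theorem~\ref{thm:depth}.
\end{problem}

\end{document}
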